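\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem*{fact}{Fact}

\newcommand\nn{\mathbb{N}}
\newcommand\zz{\mathbb{Z}}
\newcommand\cc{\mathbb{C}}
\newcommand\kk{\mathbb{K}}
\newcommand\ff{\mathbb{F}}
\newcommand\un{\mathbf{1}}
\newcommand\op[1]{\Vert #1\Vert_{op}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}

\title{Radial rapid decay for word lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a ping-pong criterion for a group to have the radial rapid decay property (RRD) with respect to a word length. It applies to every finitely generated linear group with finite solvable radical, over any field, and to every finitely generated acylindrically hyperbolic group. In particular, all lattices in connected semisimple Lie groups with finite center have RRD for some word length. The groups $\SL_d(\zz)$, $d\geq3$, have it for some word lengths and not for others. We also construct a finitely presented group which has RRD for every word length and does not have the rapid decay property (RD). This is sharp, in the sense that RRD for all length functions quasi-isometric to a word length is equivalent to RD.
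\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Property RD goes back to Haagerup's inequality for free groups \cite{Haa} and to Jolissaint \cite{Jol}. It bounds the operator norm of a function on a group by its $\ell^2$-norm, up to a polynomial in the radius of its support. Requiring this only of radial functions gives property RRD. Valette \cite{Val} proved RRD for groups acting simply transitively on $\tilde A_n$-buildings, and Perrone \cite{Per} proved it for cocompact lattices. Answering a question of Chatterji \cite{Cha}, Boyer, Pinochet Lobos and Pittet \cite{BPP} showed that RRD does not imply RD. They use a dynamical criterion, which applies to $\SL_2(\ff_q[X,X^{-1}])$ and to irreducible lattices in semisimple Lie groups.

The length functions of \cite{BPP} come from a building or a symmetric space, and the proof compares the lattice with the ambient group. The recent papers \cite{BBP,BN} on boundary representations also work with such geometric lengths. For RD this is harmless, since RD for one length function implies RD for all word lengths. For RRD it is not, since changing the length changes the radial functions. Two questions therefore remain. Which groups have RRD for a word length? Does RRD for \emph{all} word lengths imply RD?

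In this paper, we prove a criterion which needs no ambient group, no measure and no volume estimate, and which produces word lengths. We verify it for linear groups with a small solvable radical and for acylindrically hyperbolic groups. This covers the groups of \cite{BPP}, but also reducible lattices, thin groups, and groups such as $\SL_3(\zz[X])$. We then answer the second question negatively, with a finitely presented group.

\begin{nota}
We write $a\ll b$ if $a\leq cb$ for a constant $c$ independent of the variables, and $a\asymp b$ if $a\ll b\ll a$. Generating sets are finite and symmetric. The letter $P$ denotes a polynomial with nonnegative coefficients, which may change from one statement to the next.
\end{nota}

\section{Statement of the results}

\subsection{Statement of the criterion}

\subsubsection{General framework}

Let $\Gamma$ be a finitely generated group with identity $e$. A \textbf{length function} is a map $L:\Gamma\to[0,\infty)$ with $L(e)=0$, $L(g^{-1})=L(g)$ and $L(gh)\leq L(g)+L(h)$. For $f\in\cc[\Gamma]$, let $\op f$ be the norm of $\xi\mapsto f*\xi$ on $\ell^2(\Gamma)$.

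\begin{defi}[Rapid decay]
The group $\Gamma$ has \textbf{RD} for $L$ if there is $P$ such that $\op f\leq P(n)\Vert f\Vert_2$ for all $n$ and all $f\in\cc[\Gamma]$ supported in $\{L\leq n\}$. It has \textbf{RRD} for $L$ if this holds for those $f$ which are constant on the level sets of $L$. We say that $\Gamma$ has RD if it has RD for a word length.
\end{defi}

Given a generating set $\Sigma$, let $B_n$ and $C_n$ be the ball and the sphere of radius $n$ for its word length. Put $b_n:=|B_n|$ and $\omega:=\lim b_n^{1/n}$. We always have $\omega^n\leq b_n\leq\op{\un_{B_n}}^2$.

\begin{defi}[Haagerup generating sets]
We call $\Sigma$ a \textbf{Haagerup generating set} if there is $P$ such that
\[\forall n\in\nn,\qquad\op{\un_{B_n}}\leq P(n)\,\omega^{n/2}.\]
\end{defi}

In that case $\Gamma$ has RRD for the word length of $\Sigma$ (Lemma \ref{lem:rrd}), and $\omega^n\leq b_n\leq P(n)^2\omega^n$.

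If $\Sigma\subset\Gamma$ is symmetric, a \textbf{$\Sigma$-step} is a pair $(x,sx)$ with $x\in\Gamma$ and $s\in\Sigma$. A \textbf{$\Sigma$-path} of length $n$ is a sequence $x_0,\dots,x_n$ whose consecutive pairs are $\Sigma$-steps.

\begin{defi}[Descents]
Suppose that some steps have been declared \textbf{falling}, and let $\kappa\geq1$ be an integer. Give weight $1$ to the falling steps and weight $-\kappa$ to all others. A path is a \textbf{$\kappa$-descent} if each of its terminal segments has nonnegative total weight.
\end{defi}

\begin{defi}[Tables]
Let $T=T_+\sqcup T_+^{-1}$ be a finite subset of $\Gamma$. A \textbf{table} for $T$ is a family $(A_t)_{t\in T}$ of pairwise disjoint subsets of $\Gamma$ such that $t'A_t\subset A_{t'}$ whenever $t'\neq t^{-1}$. A step $(x,tx)$ \textbf{rises} for the table if $tx\in A_t$. The \textbf{defect} of the table is the maximum, over $x\in\Gamma$, of the number of $t\in T$ with $tx\notin A_t$.

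Given several tables, a step is \textbf{rising} if it rises for all of them, and it is \textbf{falling} if its reverse is rising.
\end{defi}

The model is the free group on $T_+$, with $A_t$ the set of reduced words beginning with $t$. The defect is $1$, and the falling steps are those which move towards $e$.

\begin{thm}[Ping-pong criterion for RRD]\label{thm:crit}
Let $S$ be a generating set of $\Gamma$, and let a nonempty finite family of tables for $T=T_+\sqcup T_+^{-1}$ be given. Assume that there are integers $D,\kappa\geq1$ and a polynomial $P$ such that
\begin{enumerate}
\item every table has defect at most $D$, and $|T_+|>D^3$;
\item for all $x\in\Gamma$ and $n\in\nn$, the $(S\cup T)$-paths of length at most $n$ which start at $x$ and are $\kappa$-descents have at most $P(n)$ endpoints.
\end{enumerate}
Then $S$ is contained in a Haagerup generating set. In particular, $\Gamma$ has RRD for some word length.
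\end{thm}

We call (1) the \textbf{ping-pong condition} and (2) the \textbf{descent condition}. Neither $\kappa$, nor $P$, nor the number of tables has to be small.

\subsubsection{Comments on the two conditions}

Tables are a form of the Schottky sets of Abels--Margulis--Soifer \cite{AMS} and Gou\"ezel \cite{Gou}. They are close to Ozawa's property $\mathrm P_{\mathrm{PHP}}$ \cite{Oza}, which is used to prove that reduced $C^*$-algebras are selfless; see \cite{Vig} for the selflessness of linear groups. The idea of adding a large Schottky set to a generating set, in order to count in balls, is taken from Choi \cite{Cho}.

Ping-pong alone controls the norm of a single step. Iterating such a bound loses a factor exponential in $n$, and the role of the descent condition is to remove this loss. Endpoints of descents are what dynamicists call Pliss times. In a symmetric space they lie near a Weyl chamber, which contains only polynomially many orbit points within a given distance of its tip.

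\subsection{Groups having RRD for some word length}

A subgroup $N$ has \textbf{polynomial growth in $\Gamma$} if $|N\cap B_n|$ is bounded by a polynomial in $n$.

\begin{thm}\label{thm:lin}
Let $\Gamma$ be a finitely generated subgroup of $\GL_d(k)$, where $k$ is any field. Assume that every solvable normal subgroup of $\Gamma$ has polynomial growth in $\Gamma$ (for instance, is finite). Then every finite subset of $\Gamma$ is contained in a Haagerup generating set.
\end{thm}

\begin{thm}\label{thm:ah}
The same conclusion holds for every finitely generated acylindrically hyperbolic group.
\end{thm}

\begin{coro}\label{coro}
The following groups have RRD for some word length:
\begin{enumerate}
\item finitely generated Zariski-dense subgroups of connected semisimple algebraic groups over any field;
\item lattices in connected semisimple Lie groups with finite center;
\item the groups $\mathrm{Out}(F_r)$, $r\geq2$.
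\end{enumerate}
The groups $\SL_d(\zz)$, $d\geq3$, and $\SL_2(\ff_q[X,X^{-1}])$ have RRD for some word lengths and fail it for others.
\end{coro}

For acylindrically hyperbolic groups, Ding and Yang \cite{DY} estimate $b_n$ for every generating set, with a subexponential error. Theorem \ref{thm:ah} gives a polynomial error, but only for suitable generating sets.

\subsection{A group having RRD for every word length but not having RD}

\begin{thm}\label{thm:all}
There is a finitely presented torsion-free group which does not have RD, and all of whose generating sets are Haagerup. In particular, it has RRD for every word length.
\end{thm}

The next proposition marks the limits of these results. By (1), ``word length'' in Theorem \ref{thm:all} cannot be replaced by ``length function quasi-isometric to a word length''. By (2), Theorems \ref{thm:lin} and \ref{thm:ah} cannot hold for all generating sets. By (3), the hypothesis of Theorem \ref{thm:lin} cannot be replaced by non-amenability.

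\begin{prop}\label{prop:limits}
Let $\Gamma$ be a finitely generated group, and $L$ a word length on it.
\begin{enumerate}
\item $\Gamma$ has RD if and only if it has RRD for every integer-valued length function $L'$ with $|L'-2L|\leq2$.
\item If $\Gamma$ has a finitely generated amenable subgroup of exponential growth, then it fails RRD for some word length.
\item If $\Gamma=\zz^d\rtimes\Lambda$, where $\Lambda\subset\GL_d(\zz)$ is finitely generated of exponential growth, then $\Gamma$ fails RRD for every word length.
\end{enumerate}
\end{prop}

\begin{rema}
The hypothesis of Theorem \ref{thm:lin} is not necessary. If $H$ is any group with generating set $S$ and $2r-1>|S|^2$, then Haagerup's inequality shows that $S$, together with the standard generators of $F_r$, is a Haagerup generating set of $H\times F_r$. We do not obtain a classification of the linear groups having RRD for some word length. We do not optimize the degree of $P$, and we prove nothing about Valette's conjecture that cocompact lattices have RD.
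\end{rema}

\subsection{Structure of the paper}
Section \ref{sec:crit} proves the criterion. Sections \ref{sec:lin} and \ref{sec:ah} verify its hypotheses for linear groups and for acylindrically hyperbolic groups. Section \ref{sec:all} contains the construction for Theorem \ref{thm:all}. Proposition \ref{prop:limits} and Corollary \ref{coro} are proved in Section \ref{sec:limits}.

\section{Proof of the criterion (Theorem \ref{thm:crit})}\label{sec:crit}

\subsection{Two reductions}

\begin{lem}\label{lem:rrd}
If $\Sigma$ is a Haagerup generating set, then $\Gamma$ has RRD for its word length.
\end{lem}

\begin{proof}
We may assume $\Gamma$ infinite. The sequence $|C_n|$ is submultiplicative with growth rate $\omega$, so $|C_n|\geq\omega^n$. Hence $\op{\un_{C_n}}\leq\op{\un_{B_n}}\leq P(n)|C_n|^{1/2}$. For $f=\sum_{j\leq n}a_j\un_{C_j}$, the Cauchy--Schwarz inequality gives $\op f\leq P(n)\sqrt{n+1}\,\Vert f\Vert_2$.
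\end{proof}

Let $\pi:\Gamma\to\Gamma/N$ be a quotient map, and let $\pi_*f$ be obtained by summing $f$ over the fibers. Then
\begin{equation}\label{eq:push}
\op f\leq\op{\pi_*f}\qquad\text{for }f\geq0,
\end{equation}
as one sees by replacing $\xi\in\ell^2(\Gamma)$ by the function recording its $\ell^2$-norms on the fibers. Equality holds if $N$ is amenable, since $\ell^2(\Gamma/N)$ is then weakly contained in $\ell^2(\Gamma)$.

\begin{lem}\label{lem:quot}
Let $N$ be a normal subgroup of polynomial growth in $\Gamma$. If every finite subset of $\Gamma/N$ lies in a Haagerup generating set, then the same is true in $\Gamma$.
\end{lem}

\begin{proof}
Let $S$ generate $\Gamma$, and let $\bar\Sigma\supset\pi(S)$ be a Haagerup generating set. Choose a generating set $\Sigma\supset S$ with $\pi(\Sigma)=\bar\Sigma$. With bars referring to $\bar\Sigma$, we have $\pi_*\un_{B_n}\leq|N\cap B_{2n}|\un_{\bar B_n}$ and $\bar\omega\leq\omega$. Now apply \eqref{eq:push}.
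\end{proof}

\subsection{Cayley graphs which are almost trees}

\begin{prop}\label{prop:forest}
For all integers $\kappa,K\geq1$ there is $M_0$ with the following property. Let $\Sigma$ be a generating set of $\Gamma$ with $M:=|\Sigma|\geq M_0$. Let $f$ be a partially defined map from $\Gamma$ to itself such that $(x,f(x))$ is a $\Sigma$-step and $f(f(x))\neq x$, whenever these are defined. Call the steps $(x,f(x))$ falling, their reverses rising, and all other steps neutral. Assume that, for every $x\in\Gamma$,
\begin{enumerate}
\item[(a)] at most $M^{1/3}$ of the steps starting at $x$ are not rising;
\item[(b)] for every $n$, the $\kappa$-descents of length at most $n$ starting at $x$ have at most $\Delta(n):=(M(n+1))^K$ endpoints.
\end{enumerate}
Then $\Sigma$ is a Haagerup generating set.
\end{prop}

\begin{proof}
We write ``descent'' for ``$\kappa$-descent''. A concatenation of descents is a descent. A nontrivial path of nonnegative weight has a nontrivial initial segment which is a descent: stop at the last time when the partial sums of the weights are maximal. Consequently:
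\begin{itemize}
\item[($*$)] if we remove from a path its longest initial segment which is a descent, then every nontrivial initial segment of what remains has negative weight.
\end{itemize}
A path made of rising steps is determined by its length and its endpoint. So (a) gives $\omega\geq M-M^{1/3}\geq M/2$. Fix a geodesic word for each element of $\Gamma$. This assigns a geodesic path from $x$ to $y$ to each pair $(x,y)$.

\medskip
\emph{Step 1: we have $b_n\leq2\Delta(n)\omega^n$.}
Choose $k\leq n$ maximizing $b_k\omega^{-k}$. It suffices to show that $b_k\leq2\Delta(k)\omega^k$, and we may assume $k\geq1$.

Fix $x$. For $y\in B_kx$, let $x=x_0,\dots,x_l=y$ be the assigned path, and let $q$ be the least index such that $x_l,\dots,x_q$ is a descent. If $q\geq1$, then $x_q,\dots,x_0$ has negative weight by ($*$). So more than $q/(\kappa+1)$ steps of $x_0,\dots,x_q$ are not rising. By (a), the number of such paths is at most
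\[2^qM^{\,q-\frac{2q}{3(\kappa+1)}}\leq(\omega/3)^q,\]
provided $M_0$ is large. Since $y\in B_{k-q}x_q$, the number of $y$ with $q\geq1$ is at most
\[\sum_{q=1}^k(\omega/3)^qb_{k-q}\leq b_k\sum_{q\geq1}3^{-q}=b_k/2.\]
Thus, for at least $b_k/2$ elements $y\in B_kx$, there is a descent of length at most $k$ from $y$ to $x$. Counting these pairs $(x,y)$ with $x\in B_j$, and using (b), we get $b_jb_k/2\leq\Delta(k)b_{j+k}$ for every $j$. Iterating gives $\omega^k\geq b_k/(2\Delta(k))$.

\medskip
\emph{Step 2: cutting a geodesic in three.}
Let $yx^{-1}\in B_n$, with assigned path $x_0,\dots,x_l$. Let $p$ be the largest index such that $x_0,\dots,x_p$ is a descent. Let $q\geq p$ be the least index such that $x_l,\dots,x_q$ is a descent. Put $m:=q-p$. Let $\tau$ be the \emph{type} of the middle part $x_p,\dots,x_q$, that is, the sequence recording whether each of its steps is falling, rising or neutral. Let $\tau^*$ be the type of the reversed middle part.

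Let $N(\tau)$ be the maximal number of endpoints of paths of type $\tau$ starting at a given point. We claim that
\begin{equation}\label{eq:middle}
N(\tau)N(\tau^*)\leq\left(2^KM^{1-\varepsilon}\right)^m,\qquad\varepsilon:=\frac1{(3K+10)(\kappa^2+\kappa)}.
\end{equation}

\medskip
\emph{Step 3: proof of \eqref{eq:middle}.}
We may assume $m\geq1$. Let $d,u,\nu$ be the numbers of falling, rising and neutral steps in $\tau$. From a given point there is at most one falling step, so
\begin{equation}\label{eq:trivial}
N(\tau)\leq M^{u+\nu/3},\qquad N(\tau^*)\leq M^{d+\nu/3}.
\end{equation}
This suffices when $\nu$ is comparable to $m$. Otherwise we need a second bound.

Cut $\tau$ into pieces, starting from its end, as follows. If the last remaining step is not falling, cut it off as a \emph{single}. If it is falling, cut off as a \emph{block} the longest terminal segment of what remains which is a descent. Every falling step lies in a block.

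By ($*$), no block is an initial segment of $\tau$. By maximality, a block together with the step before it has negative weight, so that step is a single. Hence a block with $d_i$ falling steps has more than $d_i/\kappa-1$ other steps.

The first falling step of a block is preceded by a step which is not falling. That step is not rising either, because a rising step followed by a falling step is a backtrack, and our path is geodesic. So each block, taken with the single before it, contains a neutral step. It follows that there are at most $\nu$ blocks, and at most $u+\nu-(d/\kappa-\nu)$ singles.

A single has at most $M$ endpoints. By (b), a block of length $\ell$ has at most $\Delta(\ell)\leq M^K2^{K\ell}$ endpoints. Therefore
\[N(\tau)\leq2^{Km}M^{u+(K+2)\nu-d/\kappa}.\]
By ($*$), the reversed middle part has negative weight. So $u<\kappa(d+\nu)$, which gives $d\geq m/(\kappa+1)-\nu$. Together with \eqref{eq:trivial}, we obtain the two bounds
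\[N(\tau)N(\tau^*)\leq M^{m-\nu/3},\qquad N(\tau)N(\tau^*)\leq2^{Km}M^{m+(K+3)\nu-m/(\kappa^2+\kappa)}.\]
Their geometric mean, with weights proportional to $3(K+3)$ and $1$, gives \eqref{eq:middle}.

\medskip
\emph{Step 4: the Schur test.}
Take $M_0$ so large that $2^KM^{1-\varepsilon}\leq M/18\leq\omega/9$. The operator of convolution by $\un_{B_n}$ has as its kernel the indicator function of the set of pairs $(x,y)$ with $yx^{-1}\in B_n$. Sort these pairs into classes according to $(p,q,\tau)$.

Within a class, each $x$ is paired with at most $\Delta(n)N(\tau)b_{n-q}$ elements $y$: choose $x_p$, then $x_q$, then $y$. Likewise, each $y$ is paired with at most $\Delta(n)N(\tau^*)b_p$ elements $x$. By the Schur test, Step 1 and \eqref{eq:middle}, the operator defined by the class has norm at most
\[\Delta(n)\bigl(N(\tau)N(\tau^*)\,b_p\,b_{n-q}\bigr)^{1/2}\leq2\Delta(n)^2\,3^{-m}\omega^{n/2}.\]
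For given $p$ and $q$ there are at most $3^m$ types. Hence $\op{\un_{B_n}}\leq2(n+1)^2\Delta(n)^2\omega^{n/2}$.
\end{proof}

\subsection{Construction of the generating set}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $(A^j_t)_{t\in T}$, $1\leq j\leq J$, be the tables, and let $m:=|T_+|\geq2$. The axioms force all the sets $A^j_t$ to be nonempty. If $t_1\cdots t_n$ is a nontrivial reduced word and $t\notin\{t_1,t_n^{-1}\}$, then this word maps $A^j_t$ into the disjoint set $A^j_{t_1}$. So $T_+$ freely generates a free group.

Put $k:=\kappa+2$, and let $N$ be a large integer. Let $W$ be the set of products $w=t_1\cdots t_N$ whose letters lie either all in $T_+$ or all in $T_+^{-1}$. We apply Proposition \ref{prop:forest} to
\[\Sigma:=S\cup\{w^k\mid w\in W\},\qquad 2m^N\leq M=|\Sigma|\leq2m^N+|S|.\]

\emph{The map $f$.}
For $w=t_1\cdots t_N\in W$, put $A_w:=w^{k-1}\bigcap_jA^j_{t_1}$. If $y\in A_w$, then the $T$-path from $w^{1-k}y$ to $y$ which spells $w^{k-1}$ is made of rising steps. At most one rising step ends at any given point, so $y$ determines $w$. We can therefore define $f(y):=w^{-k}y$ for $y\in A_w$.

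Suppose that $y\in A_w$, $x=f(y)$ and $f(x)=y$. By freeness, $x\in A_{w^{-1}}$. Then $wx$ lies in both $A^1_{t_1}$ and $A^1_{t_N^{-1}}$. This is impossible, since $t_1\neq t_N^{-1}$.

\emph{Condition (a).}
The step $(x,w^kx)$ is rising for $f$ as soon as $wx\in A^j_{t_1}$ for all $j$. If this fails for some $j$, then no step of the $T$-path from $x$ to $wx$ rises for the $j$-th table, since otherwise all later steps would rise too. This happens for at most $D^N$ words $w$. So at most $|S|+JD^N$ steps from $x$ are not rising. Since $m>D^3$, this is at most $M^{1/3}$ for large $N$.

\emph{Condition (b).}
Let $x_0,\dots,x_n$, $n\geq1$, be a $\Sigma$-path which is a $\kappa k$-descent for $f$. Let $c_i\in\{1,-\kappa k\}$ be the weight of its $i$-th step; note that $c_n=1$. Expand it into an $(S\cup T)$-path, and weigh the new steps as in condition (2).

A step with $c_i=1$ becomes $(k-1)N=(\kappa+1)N$ falling steps followed by $N$ further steps. This stretch has weight at least $N$, and its terminal segments have weight at least $-\kappa N$. Any other step becomes at most $kN$ steps, and every terminal segment of this stretch has weight at least $-\kappa kN$.

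Delete the last $N$ steps of the expanded path, so that the last stretch consists of $(\kappa+1)N$ falling steps. Consider a terminal segment beginning in the $i$-th stretch, with $i<n$. Its weight is at least $N(c_{i+1}+\dots+c_n)$ if $c_i=1$, and at least $N(c_i+\dots+c_n)$ otherwise. Both numbers are nonnegative, so the truncated path is a $\kappa$-descent.

By (2), its endpoint takes at most $P(kNn)$ values. Hence $x_n$ takes at most $MP(kNn)$ values. Since $M\geq2^N$, condition (b) holds with $K:=\deg P+2$ for all large $N$. The constants $\kappa k$ and $K$ do not depend on $N$, so we can also ensure that $M\geq M_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:lin}}\label{sec:lin}

\subsection{Structure of the proof}

Let $H$ be the Zariski closure of $\Gamma$ over an algebraic closure of $k$. Let $G$ be the adjoint quotient of $H^\circ/\mathrm{Rad}(H^\circ)$. The kernel of $\Gamma\cap H^\circ\to G$ is solvable and normal in $\Gamma$, so by Lemma \ref{lem:quot} we may divide by it. If $G$ is trivial, the quotient is finite and there is nothing to prove.

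We may thus assume that $\Gamma$ has a normal subgroup $\Gamma^\circ$ of finite index which is Zariski dense in a nontrivial connected adjoint semisimple group $G$. Moreover, conjugation by any element of $\Gamma$ extends to an algebraic automorphism of $G$. Fix coset representatives, including $e$, and write $x=r_x\bar x$ with $r_x$ a representative and $\bar x\in\Gamma^\circ$.

Choose a finitely generated field $\kk$ over which $G$ is split, over which these automorphisms are defined, and such that $\Gamma^\circ\subset G(\kk)$. Fix an embedding $G\subset\SL_{d'}$ in which a split maximal torus is diagonal. The entries of the elements of $\Gamma^\circ$ lie in a finitely generated ring $R\subset\kk$.

We shall build one table for each of finitely many representations and absolute values. We then show that, at each absolute value, the endpoint of a descent is determined up to a bounded error by its starting point and one Cartan component. Finally, enough absolute values are used for bounded errors to form a finite set.

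\subsection{Places}

A \textbf{place} $v$ is either a discrete absolute value of $\kk$, with completion $\kk_v$, or an embedding of $\kk$ in $\kk_v:=\cc$. Coordinate spaces over $\kk_v$ carry the sup norm in the first case and the Hermitian norm in the second. A subset of $G(\kk_v)$ is bounded if its matrix entries are.

Write $\kk$ as a finite separable extension of the fraction field $F$ of $A$, where $A$ is $\zz[X_1,\dots,X_s]$ or $\ff_p[X_1,\dots,X_s]$. In characteristic zero, call $z\in\cc^s$ \textbf{generic} if its coordinates are algebraically independent. Such a point embeds $F$ in $\cc$, and there are $[\kk:F]$ places above it. These places vary continuously with the generic point $z$, because the minimal polynomial of a primitive element has simple roots.

The next lemma is a variant of the discrete embeddings of \cite{GHW}.

\begin{lem}\label{lem:places}
There is a finite set $\mathcal V_0$ of discrete places with the following property. Let $Y\subset R$ be bounded at every place of $\mathcal V_0$. In positive characteristic, $Y$ is finite. In characteristic zero, every nonempty open set $\Omega\subset\cc^s$ contains a finite set $Z$ of generic points such that every subset of $Y$ which is bounded at all places above $Z$ is finite.
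\end{lem}

\begin{proof}
Fix a basis of $\kk$ over $F$. There is a nonzero $h\in A$ such that the coordinates of all elements of $R$ lie in $A[1/h]$. Let $\mathcal V_0$ consist of all extensions to $\kk$ of the valuations of $F$ given by the prime factors of $h$ and, if $s\geq1$, by the total degree.

The coordinates of $a\in\kk$ are the traces $\tr_{\kk/F}(ae_i^*)$, where $(e_i^*)$ is the dual basis. So they are bounded at an absolute value of $F$ if $a$ is bounded at all its extensions. Hence, for some $N$ and $N'$, all coordinates of elements of $Y$ have the form $h^{-N}g$ with $g\in A$ and $\deg g\leq N'$.

In positive characteristic there are finitely many such $g$. In characteristic zero, generic points are dense. We can therefore choose $Z\subset\Omega$ such that evaluation on $Z$ is injective on complex polynomials of degree at most $N'$. Only finitely many integer polynomials of degree at most $N'$ then satisfy a given bound on $Z$.
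\end{proof}

\subsection{Schottky sets}

For an invertible matrix $g$ of size at least $2$, put $\gap(g):=\Vert g\Vert^2/\Vert\Lambda^2g\Vert\geq1$. Recall that $g$ is \textbf{proximal} if it has a unique eigenvalue of maximal modulus and this eigenvalue is simple. The gap is unbounded on the powers of a proximal matrix.

Let $\rho$ be an absolutely irreducible representation of $G$ defined over $\kk$, and let $v$ be a place. We call the pair $(\rho,v)$ \textbf{unbounded} if $\gap\circ\rho$, computed at $v$, is unbounded on $\Gamma^\circ$. The next lemma follows \cite{AMS}. We prove it because our fields need not be locally compact.

\begin{lem}\label{lem:schottky}
Let finitely many unbounded pairs $(\rho,v)$ and an integer $m\geq2$ be given. There is $T=T_+\sqcup T_+^{-1}\subset\Gamma^\circ$, with $|T_+|=m$, such that the following holds for each pair. Every $\rho(t)$ is proximal, and there are closed sets $O_t$ and open sets $O'_t$ in the projective space of $\rho$ over $\kk_v$ such that
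\begin{enumerate}
\item the $O'_t$ are pairwise disjoint, $\rho(t)O_t\subset O'_t$, and $O'_t\subset O_{t'}$ for $t'\neq t^{-1}$;
\item each point lies in $O_t$ for all but at most $2\dim\rho$ elements $t\in T$;
\item $\Vert\rho(t)\xi\Vert^2>2\Vert\Lambda^2\rho(t)\Vert\,\Vert\xi\Vert^2$ whenever $[\xi]\in O_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $G$ is connected, $\Gamma^\circ$ is not covered by finitely many proper subvarieties of $G$, even if these are defined over extensions of $\kk$. Add to the family the dual representations, which are also unbounded.

By Burnside's theorem, we can construct inductively an arbitrarily large finite set $E\subset\Gamma^\circ$ such that, for each $\rho$, the images of any $(\dim\rho)^2$ of its elements form a basis of the matrix algebra. A linear form $\psi$ on that algebra then satisfies $|\psi(\rho(h))|\gg\Vert\psi\Vert$ for all but fewer than $(\dim\rho)^2$ elements $h\in E$. Take $|E|>\sum(\dim\rho)^2$, the sum being over all pairs. For any $a,b\in\Gamma^\circ$ we can then find $h,h'\in E$ such that, for all pairs simultaneously,
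\[\Vert\rho(ahb)\Vert\gg\Vert\rho(a)\Vert\,\Vert\rho(b)\Vert,\qquad|\tr\rho(ah')|\gg\Vert\rho(a)\Vert.\]
The first inequality gives $\gap\rho(ahb)\gg\gap\rho(a)\cdot\gap\rho(b)$. Applying it repeatedly, we get elements $a$ whose gaps are arbitrarily large for all pairs at once.

Let $g:=ah'$. The two largest eigenvalues of $\rho(g)$ satisfy $|\lambda_1|\gg\Vert\rho(a)\Vert$ and $|\lambda_1\lambda_2|\ll\Vert\Lambda^2\rho(a)\Vert$. So we can choose $g$ proximal for all pairs. Because of the duals, $g^{-1}$ is proximal as well. For each pair, $\lambda_\pm^{-N}\rho(g)^{\pm N}$ converges to a rank one projection, where $\lambda_\pm$ is the top eigenvalue of $\rho(g)^{\pm1}$.

Take $T_+:=\{h_ig^Nh_i^{-1}\mid1\leq i\leq m\}$. The limit projection attached to $t\in T$ has the form $\xi\mapsto\ell_t(\xi)u_t$ and does not depend on $N$. By irreducibility, we can choose $h_1,\dots,h_m\in\Gamma^\circ$ one after another, avoiding finitely many proper subvarieties, so that for each pair:
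\begin{itemize}
\item the points $[u_t]$ are distinct;
\item $\ell_{t'}(u_t)\neq0$ for $t'\neq t^{-1}$;
\item any set of at most $\dim\rho$ of the forms $\ell_t$, $t\in T_+$, is linearly independent, and likewise for $T_+^{-1}$.
\end{itemize}
Let $O_t:=\{[\xi]:|\ell_t(\xi)|\geq c\Vert\xi\Vert\}$ with $c>0$ small, and let $O'_t$ be a small neighborhood of $[u_t]$. Then (2) holds, and so do the first and last assertions of (1). As $N\to\infty$, the set $\rho(t)O_t$ shrinks to $[u_t]$. Moreover $\Vert\rho(t)\xi\Vert\gg|\lambda_\pm|^N\Vert\xi\Vert$ on $O_t$, while $\Vert\Lambda^2\rho(t)\Vert=o(|\lambda_\pm|^{2N})$. This gives the remaining assertions for large $N$.
\end{proof}

\subsection{Products along a reversed descent}

\begin{lem}\label{lem:ascent}
Let $E$ be a finite set of invertible matrices over $\kk_v$. There are $\kappa_0$ and $c>0$ with the following property. Let $s_1,\dots,s_n\in E$ and $g_i:=s_i\cdots s_1$, and let $\xi$ be a unit vector. Call $i$ good if $\Vert g_i\xi\Vert^2\geq2\Vert\Lambda^2s_i\Vert\,\Vert g_{i-1}\xi\Vert^2$. Assume that every interval $\{1,\dots,i\}$ contains at least $\kappa_0$ times as many good indices as other indices. Then
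\[\gap(g_n)\geq2^{n/2}\qquad\text{and}\qquad\Vert g_n\xi\Vert\geq c\Vert g_n\Vert.\]
\end{lem}

\begin{proof}
There is an integer $c_0\geq0$, depending only on $E$, such that $\Vert g_i\xi\Vert^2\geq2^{-c_0}\Vert\Lambda^2s_i\Vert\,\Vert g_{i-1}\xi\Vert^2$ for all $i$. Take $\kappa_0:=2c_0+1$. Multiplying these inequalities gives
\[\Vert\Lambda^2g_i\Vert\leq2^{-i/2}\Vert g_i\xi\Vert^2,\]
which proves the first claim.

Let $\eta$ be a unit vector. Write $g_i\eta=\lambda_ig_i\xi+\zeta_i$ with $\zeta_i$ of minimal norm. Then
\[\Vert\zeta_i\Vert\leq\Vert g_i\xi\wedge g_i\eta\Vert/\Vert g_i\xi\Vert\leq2^{-i/2}\Vert g_i\xi\Vert.\]
From $(\lambda_{i+1}-\lambda_i)g_{i+1}\xi=s_{i+1}\zeta_i-\zeta_{i+1}$ we get $|\lambda_{i+1}-\lambda_i|\ll2^{-i/2}$. As $|\lambda_0|\leq2$, the $\lambda_i$ are bounded in terms of $E$. Hence $\Vert g_n\eta\Vert\ll\Vert g_n\xi\Vert$.
\end{proof}

\subsection{Comparing two endpoints}

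We use the following standard facts on split groups; see \cite[\S4.4]{BT} and \cite[Part II]{Jan}.

For each place $v$ there is a bounded subgroup $\mathcal K$ of $G(\kk_v)$ such that every $g\in G(\kk_v)$ can be written $g=k_1ak_2$, where $k_1,k_2\in\mathcal K$, $a$ lies in the torus, and $|\alpha(a)|\geq1$ for all simple roots $\alpha$. We fix such a decomposition and call $a$ the \textbf{Cartan component} of $g$.

For each simple root $\alpha$, fix an irreducible representation $\rho_\alpha$ whose highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$. Equip it with a basis of weight vectors, containing a highest weight vector $e_\alpha$. Every other basis vector has weight $\chi_\alpha-\alpha$ minus a sum of simple roots. Thus
\[\Vert\rho_\alpha(g)\Vert\asymp|\chi_\alpha(a)|,\qquad\gap\rho_\alpha(g)\asymp\gap\rho_\alpha(a)\geq|\alpha(a)|.\]
Let $\theta_v$ be the set of $\alpha$ such that $(\rho_\alpha,v)$ is unbounded. The simple roots outside $\theta_v$ are then bounded on the Cartan components of the elements of $\Gamma^\circ$.

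\begin{lem}\label{lem:diamond}
Fix a place $v$ and $c>0$. There are a number $c_1$ and a bounded set $\mathcal B_v\subset G(\kk_v)$ with the following property. Let $x,y\in\Gamma^\circ$ be such that $g:=xy^{-1}$ satisfies
\[\gap\rho_\alpha(g)\geq c_1\quad\text{and}\quad\Vert\rho_\alpha(x)e_\alpha\Vert\geq c\,\Vert\rho_\alpha(g)\Vert\,\Vert\rho_\alpha(y)e_\alpha\Vert\qquad(\alpha\in\theta_v).\]
Let $y'\in\Gamma^\circ$ and $g':=xy'^{-1}$ satisfy the same inequalities. Assume that the Cartan components $a,a'$ of $g,g'$ satisfy $1/2\leq|\beta(a^{-1}a')|\leq2$ for all simple roots $\beta$. Then $yy'^{-1}\in\mathcal B_v$.
\end{lem}

\begin{proof}
Let $Q$ be the standard parabolic subgroup whose Levi factor has as simple roots those outside $\theta_v$. It is the stabilizer of the lines $[e_\alpha]$, $\alpha\in\theta_v$. Let $U^-$ be the unipotent radical of the opposite parabolic subgroup.

Write $g=k_1ak_2$, and put $\eta_\alpha:=\rho_\alpha(k_2y)e_\alpha$. Let $\ell_\alpha$ be the coordinate along $e_\alpha$. For $\alpha\in\theta_v$, the hypothesis gives
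\[|\chi_\alpha(a)|\,\Vert\eta_\alpha\Vert\ll\Vert\rho_\alpha(a)\eta_\alpha\Vert\leq|\chi_\alpha(a)|\left(|\ell_\alpha(\eta_\alpha)|+\frac{\Vert\eta_\alpha\Vert}{\gap\rho_\alpha(a)}\right).\]
So $|\ell_\alpha(\eta_\alpha)|\gg\Vert\eta_\alpha\Vert$ if $c_1$ is large.

The orbit map from $G/Q$ to the product of the projective spaces of the $\rho_\alpha$, $\alpha\in\theta_v$, is an injective morphism of projective varieties, hence is finite. By the Bruhat decomposition, the preimage of the affine chart $\{\ell_\alpha\neq0\text{ for all }\alpha\}$ is the big cell $U^-Q/Q\simeq U^-$. The coordinate functions of $U^-$ are therefore integral over the coordinate ring of this chart. It follows that $k_2y\in uQ$, with $u$ in a bounded subset of $U^-(\kk_v)$.

Conjugation by $a$ does not increase the entries of $u$, so $b:=k_1aua^{-1}$ is bounded. We have
\[x\in bQ,\qquad g=b\,a\,u^{-1}k_2.\]
In the same way $x\in b'Q$ and $g'=b'a'u'^{-1}k_2'$. Thus $b^{-1}b'$ is a bounded element of $Q$, and
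\[yy'^{-1}=g^{-1}g'=k_2^{-1}u\,\bigl(a^{-1}(b^{-1}b')a\bigr)\,(a^{-1}a')\,u'^{-1}k_2'.\]
Conjugation by $a^{-1}$ multiplies each nonzero entry of an element of $Q$ by a product of factors $\beta(a)^{-1}$, with $\beta$ simple, and $\beta(a)$, with $\beta\notin\theta_v$ simple. These factors are bounded, and their number is bounded too. Finally, $a^{-1}a'$ is bounded, because the simple roots generate the character group of the torus. So every factor in the product above is bounded.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $S$ be a generating set of $\Gamma$. The order of the following choices matters.

\emph{The set $T$.}
In characteristic zero, choose a generic point $z_0$ maximizing the sum of the numbers $|\theta_v|$ over the places $v$ above it. Let $\mathcal V_1$ be the union of $\mathcal V_0$ and the set of these places. In positive characteristic let $\mathcal V_1:=\mathcal V_0$. Some $\theta_v$ with $v\in\mathcal V_1$ is nonempty. Otherwise $\Gamma^\circ$ would be bounded at the places of $\mathcal V_0$ and above every generic point, hence finite by Lemma \ref{lem:places}.

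Let $D:=2\max_\alpha\dim\rho_\alpha$ and $m:=D^3+1$. Apply Lemma \ref{lem:schottky} to the pairs $(\gamma\mapsto\rho_\alpha(r^{-1}\gamma r),v)$, where $v\in\mathcal V_1$, $\alpha\in\theta_v$, and $r$ is a coset representative. We get $T$ and sets $O_t^{v,\alpha,r}$.

In characteristic zero, the sets $O_t$ at the places above $z_0$ are compact. So the conclusions of Lemma \ref{lem:schottky} persist, with the same sets, above all generic points in a neighborhood $\Omega$ of $z_0$. Since proximality persists, $\theta_v$ can only grow when $v$ moves in this way. By the choice of $z_0$, it stays constant.

\emph{The tables.}
Let $v$ be a place in $\mathcal V_0$ or above a generic point of $\Omega$, and let $\alpha\in\theta_v$. Put
\[A_t^{v,\alpha}:=\bigl\{tx\ \big|\ [\rho_\alpha(\bar x)e_\alpha]\in O_t^{v,\alpha,r_x}\bigr\}.\]
For $t\in T$ we have $r_{tx}=r_x$ and $\overline{tx}=(r_x^{-1}tr_x)\bar x$. So parts (1) and (2) of Lemma \ref{lem:schottky} show that $(A_t^{v,\alpha})_{t\in T}$ is a table of defect at most $D$.

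Along an $(S\cup T)$-step, $\bar x$ is multiplied on the left by an element of a fixed finite subset of $\Gamma^\circ$. Apply Lemma \ref{lem:ascent} to the images of this subset under the $\rho_\alpha$, $\alpha\in\theta_v$, and then apply Lemma \ref{lem:diamond} with the resulting constant $c$. This gives a number $\kappa_v$ and a bounded set $\mathcal B_v$, which depend only on $v$, $S$ and $T$.

\emph{The places.}
Let $Y$ be the set of entries of those elements of $\Gamma^\circ$ which lie in $\mathcal B_v$ for all $v\in\mathcal V_0$. Lemma \ref{lem:places} gives a finite set $\mathcal V\supset\mathcal V_1$ of places, each in $\mathcal V_0$ or above a generic point of $\Omega$, such that
\[\Phi:=\{\gamma\in\Gamma^\circ\mid\gamma\in\mathcal B_v\text{ for all }v\in\mathcal V\}\]
is finite. We use the tables indexed by $v\in\mathcal V$ and $\alpha\in\theta_v$, and an integer $\kappa\geq1$ larger than all the $\kappa_v$, $v\in\mathcal V$. The ping-pong condition holds.

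\emph{The descent condition.}
Consider a $\kappa$-descent of length $l\leq n$ from $x$ to $y$, and read it backwards. By part (3) of Lemma \ref{lem:schottky}, its rising steps are good in the sense of Lemma \ref{lem:ascent}, for the normalized vector $\rho_\alpha(\bar y)e_\alpha$. So there is $l_0$ such that, if $l\geq l_0$, the pair $(\bar x,\bar y)$ satisfies the inequalities of Lemma \ref{lem:diamond} at every $v\in\mathcal V$. The descents with $l<l_0$ have a bounded number of endpoints.

Let $a_v$ be the Cartan component of $\bar x\bar y^{-1}$ at $v$. For each simple root $\beta$ we have $0\leq\log_2|\beta(a_v)|\ll n$. Sort the remaining endpoints $y$ according to $r_y$ and the integer parts of all these numbers. There are polynomially many classes. If $y$ and $y'$ are in the same class, then $\bar y\bar y'^{-1}\in\Phi$ by Lemma \ref{lem:diamond}. So each class has at most $|\Phi|$ elements, and Theorem \ref{thm:crit} applies.
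\end{proof}

\section{Proof of Theorem \ref{thm:ah}}\label{sec:ah}

By definition, $\Gamma$ has a non-elementary acylindrical action on a geodesic hyperbolic space $X$. Acylindricity means that for each $\varepsilon$ there are $R_\varepsilon$ and $N_\varepsilon$ such that, for any two points at distance at least $R_\varepsilon$, at most $N_\varepsilon$ elements move both by at most $\varepsilon$.

Fix $o\in X$ and put $|x|:=d(o,xo)$. Gromov products are based at $o$. Choose $\delta\geq1$ such that $(a|c)\geq\min\{(a|b),(b|c)\}-\delta$ for all $a,b,c\in X$. Let $S$ be a generating set.

\begin{proof}[Proof of Theorem \ref{thm:ah}]
\emph{The ping-pong condition.}
By \cite[Theorem 1.1]{Osi}, $\Gamma$ contains two independent loxodromic elements $g_1,g_2$. Let $T_+:=\{g_1^N,g_2^N\}$. There is $c$, independent of $N$, such that $(to|t'o)\leq c$ for distinct $t,t'\in T$. Take $N$ so large that $|t|\geq2c+4\delta$ for all $t\in T$, and put
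\[A_t:=\{tx\mid(xo|t^{-1}o)\leq c+\delta\}.\]
For each $x$, at most one $t\in T$ satisfies $(xo|to)>c+\delta$. If $tx\in A_t$, then
\[(txo|to)=|t|-(xo|t^{-1}o)>c+\delta,\qquad|tx|\geq|x|+2\delta.\]
So $(A_t)_{t\in T}$ is a table of defect at most $1$, and falling steps decrease $|x|$ by at least $2\delta$.

\emph{Endpoints of descents.}
Let $R:=\max_{s\in S\cup T}|s|$, and let $j\geq1+R/\delta$ be an integer. A $j$-descent $x_0,\dots,x_n$ satisfies $|x_i|\geq|x_n|+\delta(n-i)$ for all $i$. The points $z_i:=x_i^{-1}o$ satisfy $d(z_i,z_{i+1})\leq R$, so $(z_i|z_{i+1})\geq|x_{i+1}|-R$. By induction on $i$,
\[(z_0|z_i)\geq|x_n|+\delta(n-i)-R-\delta.\]
Let $y,y'$ be endpoints of $j$-descents from the same point, with $\bigl||y|-|y'|\bigr|\leq1$. The case $i=n$ gives $(y^{-1}o|y'^{-1}o)\geq\min(|y|,|y'|)-R-2\delta$. Hence
\begin{equation}\label{eq:close}
d(y^{-1}o,y'^{-1}o)\leq\varepsilon:=2R+4\delta+1.
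\end{equation}

\emph{The descent condition.}
Choose $j$ so that, in addition, $2\delta j\geq R_\varepsilon$, and let $\kappa:=2j$. Consider a $\kappa$-descent from $x$ to $y$, of length between $\kappa$ and $n$. Its last $\kappa$ steps are falling. Removing the last $j$ of them leaves a $j$-descent, which ends at $wy$, where $w\in T^j$ and $|w|\geq2\delta j$.

Sort the endpoints $y$ according to $w$ and the integer parts of $|y|$ and $|wy|$. There are $O(n^2)$ classes. If $y$ and $y'$ are in the same class, then \eqref{eq:close} shows that $yy'^{-1}$ moves both $o$ and $w^{-1}o$ by at most $\varepsilon$. So each class has at most $N_\varepsilon$ elements. The descents of length less than $\kappa$ have a bounded number of endpoints, and Theorem \ref{thm:crit} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

Following \cite{KPT}, we say that a finitely generated group has \textbf{subexponential decay} if $\op f\leq\exp(o(n))\Vert f\Vert_2$, uniformly over the functions $f$ supported in $B_n$. Our group will be $H*\zz$, where $H$ is finitely presented, has subexponential decay, and does not have RD.

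\subsection{Free products}

\begin{prop}\label{prop:free}
If $H$ is a nontrivial finitely generated group with subexponential decay, then every generating set of $\Gamma:=H*\langle\zeta\rangle$, where $\langle\zeta\rangle\simeq\zz$, is Haagerup.
\end{prop}

\begin{proof}
Fix a generating set $\Sigma$, with word length $L$; note that $\omega>1$. Write the elements of $\Gamma$ in normal form, the letters being $\zeta^{\pm1}$ and the nontrivial elements of $H$. The number of letters of $g$ is $\ll L(g)$.

Consider the standard Cayley graph, given by $\zeta$ and generators of $H$. Each $\zeta$-edge separates it, and a $\Sigma$-geodesic defines a path in it. We deduce two facts, for a suitable integer $c$.
\begin{itemize}
\item[(i)] If $g_1$ is a prefix of the normal form of $g$, then $L(g_1)+L(g_1^{-1}g)\leq L(g)+c$. Indeed, the path from $e$ to $g$ passes through $g_1$.
\item[(ii)] A $\Sigma$-geodesic from $e$ to a point of $H$ stays within distance $c$ of $H$. Indeed, an excursion out of $H$ leaves and returns through the same vertex, so it has bounded length.
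\end{itemize}

\emph{Growth of $\Gamma$.}
Fix $h_0\in H\setminus\{e\}$. For any $g,g'$ there is $w\in\{h_0,\zeta,h_0\zeta,\zeta h_0\}$ such that the normal form of $gwg'$ is obtained by concatenation. An element has $O(k+1)$ prefixes in $B_k$. So $b_kb_j\ll(k+1)b_{k+j+c'}$ for some $c'$ and all $j,k$. Iterating gives $b_k\ll(k+1)\omega^k$.

\emph{Growth of $H$.}
Let $h_m:=|H\cap B_m|$. The products $g_1\zeta\cdots g_j\zeta$, with $g_i\in H$, are all distinct. For $0<s<1/\omega$ the series $\sum_{g\in\Gamma}s^{L(g)}$ converges, so $s^{L(\zeta)}\sum_{g\in H}s^{L(g)}<1$. Letting $s\to1/\omega$, we see that $\sum_{g\in H}\omega^{-L(g)}<\infty$. Hence $h_m\omega^{-m}\to0$.

By (ii), $h_{m+m'}\leq h_{m+c}h_{m'+c}$, so $m\mapsto h_{m+2c}$ is submultiplicative. Its growth rate is therefore strictly less than $\omega$. As $H$ is a retract of $\Gamma$, it is undistorted, and subexponential decay gives
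\[\op{\un_{H\cap B_m}}\leq\exp(o(m))\,h_m^{1/2}\ll\omega^{m/2}.\]

\emph{The norm.}
Let $yx^{-1}\in B_n$. Cancelling the longest common suffix of $x$ and $y$, we get a normal form $yx^{-1}=ahb^{-1}$. Here $a$ is a prefix of $y$, $b$ is a prefix of $x$, and $h\in H$ may be trivial. By (i), $L(a)+L(h)+L(b)\leq n+2c$.

For a nonnegative $\xi\in\ell^2(\Gamma)$, let $\xi_b(x'):=\xi(bx')$ if $b$ is a prefix of $bx'$, and let $\xi_b(x'):=0$ otherwise. Counting prefixes and using the Cauchy--Schwarz inequality, we get $\sum_{b\in B_p}\Vert\xi_b\Vert_2\ll((p+1)b_p)^{1/2}\Vert\xi\Vert_2$. So, for nonnegative unit vectors $\xi$ and $\eta$,
\begin{align*}
\langle\un_{B_n}*\xi,\eta\rangle&\leq\sum_{p+m+r\leq n+2c}\ \sum_{b\in B_p,\ a\in B_r}\langle\un_{H\cap B_m}*\xi_b,\eta_a\rangle\\
&\ll\sum_{p+m+r\leq n+2c}(p+1)(r+1)\,\omega^{(p+m+r)/2}\ll(n+1)^5\omega^{n/2}.\qedhere
\end{align*}
\end{proof}

Taking for $H$ a group of intermediate growth already gives a finitely generated example. The rest of this section is needed for finite presentability.

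\subsection{HNN extensions with RD}

The next lemma is proved by the centroid method of \cite{DS,Sap}. Closely related permanence results for graphs of groups are in \cite{CG,KPT}.

\begin{lem}\label{lem:hnn}
Let $\Lambda$ be a finitely generated group with RD, and let $\Pi$ be any subgroup. Then $Q:=\langle\Lambda,t\mid[t,p]=e,\ p\in\Pi\rangle$ has RD.
\end{lem}

\begin{proof}
We have $Q=\mathcal F\rtimes\Lambda$, where $\mathcal F$ is free on the set $\Lambda/\Pi$, which $\Lambda$ permutes. Let $\pi:Q\to\Lambda$ be the projection. The group $Q$ acts on the Cayley tree of $\mathcal F$, and the stabilizer of the base vertex $o$ is $\Lambda$. For $b\in\mathcal F$, put $|b|:=d(o,bo)$. Use as generators $t^{\pm1}$ and generators of $\Lambda$. If $g\in B_n$, then $d(o,go)\leq n$ and $\pi(g)$ has length at most $n$ in $\Lambda$.

Call $(b,u,b')\in\mathcal F\times\Lambda\times\mathcal F$ \emph{reduced} if $g:=b^{-1}ub'$ satisfies $d(o,go)=|b|+|b'|$. Then $u=\pi(g)$, and $b^{-1}o$ lies on the geodesic $[o,go]$. So a reduced triple is determined by $g$ together with either $|b|$ or $|b'|$.

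Let $g_1g_2g_3=e$. Put $(x_0,x_1,x_2):=(e,g_1,g_1g_2)$, and let $\mu$ be the median of the three points $x_io$. Let $y_i\in Q$ be such that $y_io=\mu$ and $\pi(y_i)=\pi(x_i)$, and put $b_i:=y_i^{-1}x_i\in\mathcal F$. We obtain reduced triples with
\[g_1=b_0^{-1}u_1b_1,\qquad g_2=b_1^{-1}u_2b_2,\qquad g_3=b_2^{-1}u_3b_0,\qquad u_1u_2u_3=e.\]

Now let $f_1,f_2,f_3\geq0$ be finitely supported, with $f_1$ supported in $B_n$. We must bound $\sum_{g_1g_2g_3=e}f_1(g_1)f_2(g_2)f_3(g_3)$. Fix the values of $|b_0|$ and $|b_1|$; there are at most $(n+1)^2$ choices. Let $F_i(b,b')$ be the $\ell^2$-norm of $u\mapsto f_i(b^{-1}ub')$, restricted to those $u$ for which $(b,u,b')$ is reduced. By RD for $\Lambda$, the corresponding part of the sum is at most
\[P(n)\sum_{b_0,b_1,b_2}F_1(b_0,b_1)F_2(b_1,b_2)F_3(b_2,b_0)\leq P(n)\Vert F_1\Vert_2\Vert F_2\Vert_2\Vert F_3\Vert_2,\]
where $b_0$ and $b_1$ range over elements of the fixed lengths. Each $F_i$ has at least one argument of fixed length, so $\Vert F_i\Vert_2\leq\Vert f_i\Vert_2$.
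\end{proof}

\subsection{A central subgroup of intermediate distortion}

We use the following theorem of Olshanskii \cite{Ols}; see also \cite[Theorem 9]{OS}.

\begin{fact}
Let $\ell:\zz\to\nn$ be a computable length function which vanishes only at $0$. Assume that $|\{k:\ell(k)\leq r\}|$ grows at most exponentially in $r$. Then there are a finitely presented group $E$ and an element $c\in E$ such that $|c^k|_E\asymp\ell(k)$.
\end{fact}

We apply it to $\ell(k):=\lceil\min_{s\in\nn}(s^2+2^{-s}|k|)\rceil$. The minimum is a concave nondecreasing function of $|k|$ which vanishes at $0$, so $\ell$ is subadditive. Moreover $\ell(k)\asymp\log^2(1+|k|)$.

Let $\Lambda$ be finitely presented, let $\Pi$ be a finitely generated subgroup, and let $\varphi:\Pi\to\zz$ be a surjective homomorphism. Define
\[\Lambda_\varphi:=\bigl\langle\Lambda\times\langle z\rangle,\ t\ \big|\ [t,z]=e,\ tpt^{-1}=pz^{\varphi(p)}\ \ (p\in\Pi)\bigr\rangle.\]
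This is an HNN extension of $\Lambda\times\zz$. It is finitely presented, and $z$ is central of infinite order.

\begin{lem}\label{lem:dist}
If $\min\{|p|_\Lambda:\varphi(p)=k\}\asymp\ell(k)$, then $|z^k|_{\Lambda_\varphi}\asymp\ell(k)$.
\end{lem}

\begin{proof}
The upper bound follows from $z^{\varphi(p)}=p^{-1}tpt^{-1}$. Conversely, take a word of length $n$ representing $z^k$. If it involves $t$, then by Britton's lemma it has a subword $t^{\pm1}wt^{\mp1}$, where $w$ does not involve $t$ and represents some $pz^j$ with $p\in\Pi$. Replace this subword by $wz^{\pm\varphi(p)}$. The number of letters from $\Lambda$ does not change, so at every stage $|p|_\Lambda\leq n$ and $|\varphi(p)|\leq\exp(O(\sqrt n))$. After at most $n$ replacements no $t$ is left. Hence $|k|\leq n+n\exp(O(\sqrt n))$, that is, $\ell(k)\ll n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Apply Lemma \ref{lem:dist} to $\Lambda=E$, $\Pi=\langle c\rangle$ and $\varphi(c^k)=k$. We get a finitely presented group $E_1$ with a central element $z_1$ such that $|z_1^k|\asymp\ell(k)$.

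Let $F$ be the free group on the generators of $E_1$, with quotient map $u\mapsto\bar u$. Consider Mihailova's fiber product \cite{Mih}
\[\Pi:=\{(u,v)\in F\times F\mid\bar u\in\bar v\langle z_1\rangle\}.\]
It is generated by the diagonal and the elements $(r,e)$, where $r$ runs over a finite set of defining relators of $E_1/\langle z_1\rangle$. Since $z_1$ is central, the formula $\bar u=\bar vz_1^{\varphi(u,v)}$ defines a homomorphism $\varphi:\Pi\to\zz$. The minimal length in $F\times F$ of an element of $\varphi^{-1}(k)$ is $|z_1^k|_{E_1}$.

Let $H:=(F\times F)_\varphi$. This group is finitely presented and torsion-free. By Lemma \ref{lem:dist}, its central subgroup $Z:=\langle z\rangle$ satisfies
\[\log|Z\cap B_n|\asymp\sqrt n\qquad(n\geq1).\]
Since $Z$ is amenable, $\op{\un_{Z\cap B_n}}=|Z\cap B_n|$. So $H$ does not have RD.

On the other hand, $F\times F$ has RD \cite{Haa,Jol}, so $H/Z$ has RD by Lemma \ref{lem:hnn}. For $f\geq0$ supported in $B_n$, \eqref{eq:push} gives
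\[\op f\leq P(n)\Vert\pi_*f\Vert_2\leq P(n)\,|Z\cap B_{2n}|^{1/2}\,\Vert f\Vert_2.\]
Thus $H$ has subexponential decay. By Proposition \ref{prop:free}, every generating set of $H*\zz$ is Haagerup. This group is finitely presented and torsion-free. It does not have RD, because its subgroup $H$ does not.
\end{proof}

\section{Proofs of Proposition \ref{prop:limits} and Corollary \ref{coro}}\label{sec:limits}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
(1) Clearly RD implies RRD for every such $L'$. For the converse we may assume $\Gamma$ infinite. For each $n\geq1$, choose a nonempty symmetric set $A_n\subset C_n$ maximizing $\op{\un_{A_n}}/|A_n|^{1/2}$. Put $L'(e):=0$, $L':=2n+2$ on $A_n$, and $L':=2n+1$ on $C_n\setminus A_n$. This is a length function, and the sets $A_n$ are among its level sets.

So RRD for $L'$ gives $\op{\un_A}\leq P(n)|A|^{1/2}$ for all symmetric $A\subset C_n$, and hence for all $A\subset C_n$ after doubling $P$. Let $f\geq0$ be supported in $C_n$, with $\Vert f\Vert_2=1$. Take $J\ll n$ with $2^J\geq|C_n|$. Then
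\[f\leq2^{-J}\un_{C_n}+\sum_{j=0}^J2^{-j}\un_{\{f>2^{-j-1}\}},\]
and each term on the right has $\ell^2$-norm at most $2$. Hence $\op f\ll nP(n)$, and RD follows by summing over spheres.

(2) Let $H$ be the subgroup. Let $h_j$ be the cardinality of its ball of radius $j$ for a fixed generating set, and let $\eta>1$ be its growth rate. Add this ball, for $j=R$, to a generating set $S$ of $\Gamma$. For the new word length, $b_n\leq(|S|+h_R)^n$, while amenability gives $\op{\un_{B_n}}\geq h_{Rn}\geq\eta^{Rn}$. If $R$ is large, then $|S|+h_R<\eta^{2R}$, and RRD fails.

(3) Fix a generating set of $\Gamma$, and let bars refer to its image under $\pi:\Gamma\to\Lambda$. Since $\zz^d$ is amenable,
\[\op{\un_{B_n}}=\op{\pi_*\un_{B_n}}\geq\Vert\pi_*\un_{B_n}\Vert_2\geq b_n/\bar b_n^{1/2}.\]
So RRD would imply $b_n\leq P(n)^2\bar b_n$, and hence $\omega=\bar\omega$. We show that this is impossible.

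Let $\Vert\gamma\Vert$ be the largest Euclidean norm of a column of $\gamma\in\Lambda$. At most $(2r+1)^{d^2}$ integer matrices have norm at most $r$, and $\bar\omega>1$. So there is $c>0$ such that, for large $n$, at least half of the elements $\gamma\in\bar B_n$ satisfy $\Vert\gamma\Vert\geq\exp(cn)$.

Lift such a $\gamma$ to a word of length at most $n$, representing $g\in\Gamma$. Let $\gamma_i\in\Lambda$ be the images of its prefixes. Consecutive norms $\Vert\gamma_i\Vert$ differ by a bounded factor. So, for some fixed $c'>0$, we can select $\lfloor c'n\rfloor$ indices along which the norm is at least tripled each time. For each selected $i$, let $e_{(i)}$ be a basis vector of $\zz^d$ with $\Vert\gamma_ie_{(i)}\Vert=\Vert\gamma_i\Vert$.

Let $I$ be a set of selected indices. Inserting $e_{(i)}$ after the $i$-th prefix, for all $i\in I$, multiplies $g$ on the left by $\sum_{i\in I}\gamma_ie_{(i)}$. Different sets $I$ give different sums. If $R$ bounds the lengths of the basis vectors and $0<\varepsilon<c'$, it follows that
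\[b_{n+R\lfloor\varepsilon n\rfloor}\geq\frac{\bar b_n}2\binom{\lfloor c'n\rfloor}{\lfloor\varepsilon n\rfloor}.\]
Hence $(1+R\varepsilon)\log\omega\geq\log\bar\omega+\varepsilon\log(c'/\varepsilon)$. For small $\varepsilon$, this contradicts $\omega=\bar\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
In case (1), a solvable normal subgroup is central, hence finite, and Theorem \ref{thm:lin} applies.

In case (2), the lattice is finitely generated, and by Lemma \ref{lem:quot} we may pass to the adjoint group, which is linear. By the Borel density theorem, a solvable normal subgroup projects trivially to the noncompact simple factors. It is thus a discrete subgroup of a compact group, hence finite, and Theorem \ref{thm:lin} applies again.

Case (3) follows from Theorem \ref{thm:ah}, since $\mathrm{Out}(F_r)$ is acylindrically hyperbolic \cite[\S8]{Osi}.

Finally, $\SL_d(\zz)$ and $\SL_2(\ff_q[X,X^{-1}])$ fall under case (1). For $d\geq3$, the first contains a polycyclic group $\zz^2\rtimes\zz$ of exponential growth. The second contains a lamplighter group \cite{BPP}. Part (2) of Proposition \ref{prop:limits} gives the last assertion.
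\end{proof}

\end{document}
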